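\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A finite-size criterion for the liquid-liquid phase transition of hydrogen: From one cell of a machine-learned potential to the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order character of the liquid-liquid phase transition (LLPT) of hydrogen has been inferred by extrapolating simulations of machine-learned potentials in system size. We show that the extrapolation can be replaced by a finite test. For any finite-range E(3)-invariant many-body potential with a hard core, explicit inequalities for one film and one periodic cell imply a density jump in the infinite system and bound the transition pressure. The jump persists for all nearby potentials, including those with pair tails decaying faster than the inverse fourth power of distance. It therefore carries over to the ab initio model when the fitting residual is small in a norm that we specify. Conversely, whenever two liquids coexist with a positive interface tension, some finite cell passes the test, however close the critical point. We do not evaluate the test for hydrogen or give a new value of the critical temperature.
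\end{abstract}
\maketitle

\section{Introduction}

Under compression, fluid hydrogen changes from a molecular insulator into an atomic metal. This change takes place inside the giant planets, and whether it is abrupt is one of the oldest open questions about the phase diagram. Static and dynamic experiments detect the onset of metallic reflectivity~\cite{Zaghoo,Celliers}, but they have not settled the order of the transition.

Simulations based on density functional theory and on quantum Monte Carlo (QMC) have predicted a first-order liquid-liquid phase transition (LLPT)~\cite{Morales,Pierleoni}. Machine-learned interatomic potentials (MLIPs) made larger cells accessible and reopened the debate~\cite{Cheng,Karasiev}. Istas et al.~\cite{Istas} applied finite-size scaling (FSS) to a NequIP model trained on the Perdew-Burke-Ernzerhof (PBE) functional. From the growth of the susceptibility between 200 and 2048 atoms they concluded that the transition is first order, and they placed its critical point at $1250\pm50$~K. With another MLIP trained on the same functional, Tenti et al.~\cite{Tenti} found a crossover at 950~K and above. Most recently, Goswami et al.~\cite{Goswami} trained two MLIPs on one QMC data set. For classical protons the two critical temperatures are $2095\pm9$~K and $2478\pm7$~K.

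Studies of this kind rely on two inferences. A trend seen in finite cells is taken to continue to infinite size, and a transition of the MLIP is taken to exist in the model it was fitted to. To our knowledge, no theorem has supported either inference for a dense liquid with a general many-body potential.

Here we give conditions under which both are valid. Theorem~\ref{th:suff} states that a finite-size test implies a density jump in the thermodynamic limit, for the MLIP and for every sufficiently close potential. Theorem~\ref{th:nec} states that the test is passed at some finite size whenever two liquids coexist with a positive interface tension. Together they show that such a transition is stable under small changes of the potential. We assume no low temperature, mean-field limit, symmetry between the phases or scaling form.

Our scope is limited to classical protons in equilibrium. We report no simulations, and we do not improve the numerical estimates quoted above. The advance concerns what a finite calculation can establish.

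Section~\ref{sec:finite} describes the difficulty and Sec.~\ref{sec:model} the class of potentials. Section~\ref{sec:results} states the test and the theorems and relates them to earlier work. The proofs are in the Appendices.

\section{Evidence for a transition in a finite cell}
\label{sec:finite}

At coexistence, the density histogram of a periodic cell of side $L$ is expected to have two peaks. They are separated by a free-energy barrier proportional to $L^2$, whose coefficient measures the interface tension~\cite{Binder,Lee}. The rigorous theory of FSS~\cite{Borgs} derives the behavior of finite cells from a Peierls condition, which is a bound on interfaces of all sizes and shapes. A simulation needs the opposite implication, from one size to all sizes.

The obstacle is that a finite cell fixes the bulk free energy only approximately. The error grows with the volume of a domain, whereas the cost of its boundary grows with the area. For large domains the error wins. A fitting residual causes the same problem, because it too is extensive. We overcome this with a comparison in which errors are paid only along the interfaces.

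\section{Machine-learned potentials and their residual}
\label{sec:model}

The MLIP energy is $U=\sum_i e_i$. The term $e_i$ depends on the atoms within a distance $r/2$ of atom $i$, and it is invariant under translations, rotations and reflections. For a message-passing network, $r/2$ is the full receptive field. We add a hard core of arbitrarily small positive diameter, at most $r$, and assume that $e_i$ is bounded on allowed configurations. This holds for any continuous network.

We use the grand-canonical ensemble at temperature $T$ and chemical potential $\mu_0$, with $\beta=1/k_BT$ and activity $z$. Integrals over configurations include the sum over the number of atoms $N$, with weight $z^N/N!$. A density jump as a function of $\mu$ is a volume jump as a function of the pressure $P$.

Three consequences of these assumptions will be used. First, the energy needed to insert an atom depends only on the atoms within a distance $r$. It is at most $e_0k_BT$ in absolute value, for some constant $e_0$, unless the core forbids the insertion.

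Second, the density in any box with all sides at least $r$ is bounded by a constant $\bar\rho$.

Third, let $F$ be a disjoint union of such boxes, and consider a partition function with some atoms frozen. Deleting the frozen atoms in $F$, or excluding the mobile atoms from $F$, changes its logarithm by at most $\zeta|F|$, where
\begin{equation}
\zeta=ze^{e_0}+\bar\rho\,\big(e_0+\tfrac{4\pi}{3}r^3ze^{e_0}\big).
\label{eq:zeta}
\end{equation}
Indeed, the mobile atoms in a volume $v$ contribute a factor between $1$ and $\exp(ze^{e_0}v)$. A frozen atom can be inserted after excluding the mobile atoms from its core.

We write the reference (PBE or QMC) energy as $U+W$, with the same core. To measure the residual $W$, divide space into cubic \emph{blocks} of side $M$. Two blocks are neighbors if they share at least a corner, and connectedness refers to this relation. We suppose that $W=\sum_XW_X$, where $X$ runs over finite connected sets of blocks. The term $W_X$ depends on the atoms in $X$ and is the same function for all lattice translates of $X$. We set
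\begin{equation}
\|W\|_M=\beta\sum_{X\ni0}\sup|W_X| .
\label{eq:norm}
\end{equation}
In a periodic cell, $W$ means the energy per period, and we require it to be invariant under all translations.

The norm is finite for any bounded finite-range many-body residual. It is also finite for a pair tail decaying as $d^{-k}$ with distance $d$, if $k>4$. To see this, assign each pair of blocks to a shortest path joining them. Dispersion tails, which a finite-range MLIP omits, are thus allowed.

\section{Existence, location and stability of the first-order line}
\label{sec:results}

\subsection{The finite-size test}

\subsubsection*{A film between frozen walls}

Choose lengths $w\ge3r$ and $b\ge w+2r$. A \emph{film} is a box of dimensions $(b-2r)\times(b-2r)\times w$. Its \emph{walls} are the two boxes of dimensions $b\times b\times r$ centered on its square faces, just outside it. We freeze atoms $\xi$ and $\xi'$ in the walls, using coordinates related by reflection in the midplane. The film partition function is
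\begin{equation}
K(\xi,\xi')=\int d\phi\;e^{-\beta[U(\xi\cup\phi\cup\xi')-U(\xi)-U(\xi')]} .
\end{equation}

Let $s=-$ label the molecular liquid and $s=+$ the denser atomic liquid. For each $s$, choose a positive function $u_s(\xi)$, invariant under the symmetries of the square, such that
\begin{equation}
D_s(\xi,\xi')\equiv\ln\frac{K(\xi,\xi')}{u_s(\xi)u_s(\xi')}\ge0
\quad\text{for all }\xi,\xi' .
\label{eq:D}
\end{equation}
Such functions exist because $K\ge1$. A good choice makes $D_s/b^2$ small when both walls are taken from liquid $s$. This is possible because a thick liquid film screens one wall from the other.

Next choose two densities $0\le\rho_-<\rho_+\le\bar\rho$ and a constant $\sigma>0$ with units of inverse area. Let $\rho(q)$ be the density in the cube of side $b$ centered at the point $q$. Define
\begin{equation}
h_s(q)=\frac{\max D_s}{b^2}+\sigma\,\mathbf 1\big[s\rho(q)<s\rho_s\big],
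\label{eq:h}
\end{equation}
and $h_0=\min(h_+,h_-)$. The maximum is over the three axis-aligned films centered at $q$, with their walls read from the current configuration. These observables depend only on the atoms in the cube. They satisfy
\begin{equation}
h_++h_-\ge\sigma,\qquad s[\rho_s-\rho(q)]\le\bar\rho\,h_s(q)/\sigma .
\label{eq:hprop}
\end{equation}
Let $B\ge\sigma$ be an upper bound on $h_\pm$.

\subsubsection*{Inequalities in one periodic cell}

Take a periodic cube of side $L=2M$, where $M=w+Jb$ and $J$ is a positive integer. Let $Z_L$ and $\langle\cdot\rangle_L$ be the partition function and the average for the MLIP. Let $\bar h_+$, $\bar h_-$ and $\bar h_0$ denote spatial averages over the cell, and choose $0<\kappa\le1$.

We say that the test is passed with tolerance $\varepsilon$ if
\begin{gather}
\Big\langle e^{2L^2[6\bar h_0+\kappa\min(\bar h_+,\bar h_-)]}\Big\rangle_L\le e^{\varepsilon L^2},
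\label{eq:T1}\\
\Prob_L(\bar h_s\le\varepsilon)\ge e^{-\varepsilon L^2}\quad\text{for }s=\pm,
\label{eq:T2}\\
\max\Big(\frac{\zeta rw}{b},\ \frac{\zeta w^2}{M},\ \frac{Bb}{M},\ \frac1{b^2}\Big)\le\varepsilon .
\label{eq:T3}
\end{gather}
The quantity $\bar h_0$ measures how much of the cell resembles neither liquid, and $\min(\bar h_+,\bar h_-)$ measures the amount of the minority liquid. Equation~\eqref{eq:T1} thus requires a barrier against mixed states. Equation~\eqref{eq:T2} requires that both liquids occur, although their weights may be very unequal. Equation~\eqref{eq:T3} makes edge effects small.

\subsection{From one cell to the thermodynamic limit}

\begin{theorem}
\label{th:suff}
There are absolute constants $c_*,C_*>0$ with the following property. Let
\[
\Lambda\ge\max\Big(\frac1\kappa,\ \frac B\sigma,\ \frac{4\bar\rho}{\rho_+-\rho_-}\Big),
\]
and suppose that one cell passes the test with $\varepsilon\le c_*\sigma\Lambda^{-28}$. Let $\|W\|_M\le\varepsilon M^2$. Then the infinite system with energy $U+W$ has a first-order transition at temperature $T$. At some chemical potential $\mu_t$, its density jumps from at most $\rho_-+\bar\rho/\Lambda$ to at least $\rho_+-\bar\rho/\Lambda$. This point and its pressure $P_t$ satisfy
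\begin{equation}
\beta\bar\rho\,|\mu_t-\mu_0|+\Big|\beta P_t-\frac{\ln Z_L}{L^3}\Big|\le\frac{C_*\Lambda\varepsilon}{L}.
\label{eq:location}
\end{equation}
\end{theorem}

The case $W=0$ replaces the extrapolation in system size. The general case transfers the transition to the reference model without simulating that model.

The proof, in Apps.~\ref{app:cut}--\ref{app:jump}, cuts the neighborhood of the interfaces out of a large system, one block at a time. Each block is combined with seven mirror images to form the test cell, where Eq.~\eqref{eq:T1} bounds its weight. The remaining domains have arbitrary shapes. We bound their weights by covering the large system with randomly overlapping copies of them. This compares each domain with the exact bulk free energy, so no error proportional to its volume arises.

\subsection{The converse and the approach to the critical point}

We call the coexistence at $(T,\mu_0)$ \emph{regular} if the MLIP has the following three properties.

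(a) \emph{Two phases.} The translation-invariant equilibrium states are the mixtures of two ergodic Gibbs states $\nu_\pm$, with densities $\rho^*_-<\rho^*_+$.

(b) \emph{Both are liquids.} Fix any $\lambda$, and take two regions at distance at least $d$ inside a ball of radius $\lambda d$. In each $\nu_s$, their joint law approaches the product of their laws as $d\to\infty$. The convergence is in total variation and uniform over the regions. No rate is required.

(c) \emph{Two peaks and a positive tension.} Let $\rho=N/L^3$. There is a $\gamma>0$ such that, for every $y>0$,
\begin{align*}
\Prob_L(|\rho-\rho^*_s|\le y)&\ge e^{-o(L^2)},\\
\Prob_L(\rho^*_-+y\le\rho\le\rho^*_+-y)&\le e^{-\gamma yL^2+o(L^2)}.
\end{align*}

These properties express the usual picture of a first-order line between two liquids. In that picture a droplet costs a free energy proportional to $y^{2/3}L^2$, which is stronger than the last bound.

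\begin{theorem}
\label{th:nec}
Suppose that the coexistence is regular, and let $\rho^*_-<\rho_-<\rho_+<\rho^*_+$. There are constants $\sigma$, $B$ and $\kappa$ such that, for every $\varepsilon>0$, suitable $w$, $b$ and $u_\pm$ pass the test for all sufficiently large $J$.
\end{theorem}

The proof is in App.~\ref{app:converse}. Since $\sigma$, $B$ and $\kappa$ do not depend on $\varepsilon$, the tolerance required by Theorem~\ref{th:suff} can always be met.

\begin{corollary}
\label{cor}
Suppose that the coexistence is regular, and let $y>0$. There are $M$ and $a_0>0$ such that every $U+W$ with $\|W\|_M\le a_0$ has a first-order transition at all temperatures sufficiently close to $T$. Its density jumps from at most $\rho^*_-+y$ to at least $\rho^*_+-y$.
\end{corollary}

To prove this, choose $\rho_\pm$ within $y/2$ of $\rho^*_\pm$, take $\Lambda\ge2\bar\rho/y$, and combine the two theorems with $a_0=\varepsilon M^2/2$. A temperature $T'$ is equivalent to the residual $(T/T')(U+W)-U$ at temperature $T$. Its norm is at most $\varepsilon M^2$ when $T'$ is close to $T$.

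The same argument shows that the first-order line cannot end at a temperature where the hypotheses of Theorem~\ref{th:suff} hold. Each such temperature is a rigorous lower bound on the critical temperature $T_c$ of the MLIP. If the coexistence is regular along the line, every temperature on it is certified by a finite cell, and these bounds approach $T_c$.

\subsection{Comparison with earlier work}

The FSS analyses of hydrogen~\cite{Istas,Goswami} fit assumed asymptotic forms to several sizes. They give numerical estimates, which our theorems do not. In exchange, Theorem~\ref{th:suff} assumes nothing about sizes larger than the test cell, and it controls the effect of the residual.

A finite-size criterion for the \emph{absence} of coexistence was given by Dobrushin and Shlosman~\cite{DS}. Theorem~\ref{th:suff} is a counterpart for its presence. Pirogov-Sinai theory~\cite{PS} and its extension to restricted ensembles~\cite{BKL} yield stable first-order lines, but require a Peierls bound for all contours. Tensor renormalization yields such lines for two-dimensional lattice models near a zero-temperature fixed point~\cite{KR}. In the continuum, first-order transitions have been proved for interactions with special structure, such as Kac, saturated or purpose-built potentials~\cite{LMP,HJLP,DRC,OAI}.

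The closest method is the chessboard estimate~\cite{FILS}, with the forbidden-gap argument built on it~\cite{KS,BK}. We borrow from it the use of mirror images and the strategy of excluding intermediate densities. That method requires reflection positivity, which a general MLIP does not have. We need only reflection symmetry, together with the film bound~\eqref{eq:D} and Lemma~\ref{lem:shape} below.

The decay allowed by Eq.~\eqref{eq:norm} is the best one should expect. In the three-dimensional Ising model, an arbitrarily weak antiferromagnetic tail proportional to $d^{-4}$ destroys the spontaneous magnetization~\cite{BCK}.

Several limitations matter for hydrogen. Our constants are not optimized, and the cell they require is far larger than those now simulated. Equation~\eqref{eq:D} must hold for all walls, and Eq.~\eqref{eq:T1} is sensitive to rare configurations, including any crystal that a trajectory has missed. The test therefore says nothing about a metastable LLPT below the melting line. Finally, a mean test error on 96-atom configurations does not bound $\|W\|_M$. We do not claim that any existing MLIP meets the hypotheses, and we do not decide between Refs.~\onlinecite{Istas} and \onlinecite{Tenti}.

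\section{Conclusion}

We have shown that a first-order transition of a finite-range E(3)-invariant potential can be established from one film and one periodic cell. The test bounds the transition pressure and the density jump, and it succeeds at every regular coexistence of two liquids. The transition survives small changes of the interaction, including dispersion tails. A regular LLPT of an MLIP is therefore also a first-order transition of any sufficiently close ab initio model.

Applying the test to hydrogen will require better constants and a bound on the residual. Extending it to quantum protons remains open.

\appendix

\section{Cutting and gluing}
\label{app:cut}

In Apps.~\ref{app:cut}--\ref{app:jump} we assume the test and $\|W\|_M\le a$, where $a=\varepsilon M^2$. By Eq.~\eqref{eq:T3}, $a\ge1$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

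We work on a torus $\TT$ of $n^3$ blocks, with $n$ large and even. Its partition function $Z$ and average $\langle\cdot\rangle$ refer to $U+W$, and $p=n^{-3}\ln Z$. For a set $V$ of blocks, $|V|$ is their number and $\partial V$ consists of those with a neighbor outside $V$.

\subsection{Block variables}

The \emph{brick} of a block is the concentric cube of side $M-w=Jb$. Between two facing bricks we place $J^2$ films, whose walls tile the two faces. The rest of a block is its \emph{frame}. A frame has volume at most $12M^2rw/b+3Mw^2$. By Eqs.~\eqref{eq:zeta} and \eqref{eq:T3}, deleting its atoms changes the logarithm of a weight by at most $15a$. Its configurations have total measure at most $e^{15a}$.

Distinct films are more than $r$ apart. Every point within $r$ of a film lies in the two blocks that the film joins. Given the atoms $\omega_x$ in the brick and frame of each block $x$, the films can therefore be integrated independently.

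Let $f_V^s(\omega)$ be the Boltzmann factor of $U$ for the bricks and frames of $V$, integrated over the films inside $V$. We multiply it by $u_s$ for each wall that faces out of $V$. No such wall exists for $V=\TT$, and we then omit $s$.

For a single brick, let $\alpha$ assign a sign to each of its $6J^2$ walls. Let $g^\alpha$ be the Boltzmann factor of the brick times the corresponding wall functions. We write $g^s$ when all signs equal $s$.

Partition $\TT$ into sets $V_j$, and call a film \emph{cut} if it joins two different sets. When the frames of all blocks in $\bigcup_j\partial V_j$ are empty, the sets interact only through the cut films. Hence
\begin{equation}
f_\TT=\prod_jf^s_{V_j}\ \exp\Big(\sum_{\rm cut}D_s\Big).
\label{eq:cut}
\end{equation}
The identity also holds with a separate sign for each cut film, used on both its walls. For any allowed configuration it holds up to a factor $e^{\pm Ca}$ per boundary block.

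To include $W$, we represent the atoms of each film as a function of its two blocks and an independent uniform random number. The function is chosen to reproduce their conditional law under $U$, and is the same for translated films. We append the random number to the variables of one of the two blocks.

Then $W_X$ depends only on the variables in $X^+$, the set $X$ together with its neighbors. This set is connected, and
\begin{equation}
\beta\sum_{X:\,X^+\ni x}\sup|W_X|\le27a .
\label{eq:W27}
\end{equation}
Define $W_V=\beta\sum_{X^+\subset V}W_X$ and $Z^s(V)=\int f^s_Ve^{-W_V}$.

For any partition of $\TT$ we have the gluing inequality
\begin{equation}
\ln Z\ge\sum_j\big[\ln Z^s(V_j)-Ca|\partial V_j|\big].
\label{eq:glue}
\end{equation}
To obtain it, drop from $Z$ and from each $Z^s(V_j)$ the terms of $W$ whose set $X^+$ contains a boundary block. Then empty the boundary frames. Both steps cost at most $Ca$ per boundary block. Finally use Eq.~\eqref{eq:cut} and $D_s\ge0$.

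\subsection{Domains of arbitrary shape}

\begin{lemma}
\label{lem:shape}
Let $A\subset\TT$ be nonempty and let $\theta=26|\partial A|/|A|$. For $x\in A$, let $D_x$ be the sum of $D_s$ over the films joining $x$ to other blocks of $A$. Then
\begin{equation}
\int f^s_A\,e^{-W_A-\theta\sum_{x\in A}D_x}\le e^{p|A|+Ca|\partial A|}.
\end{equation}
\end{lemma}

\emph{Proof.} We use a discrete form of Matheron's dead-leaves partition~\cite{Matheron}. Order the $n^3$ lattice translations uniformly at random, and assign each block to the first translate of $A$ that covers it. Let $V\subset A$ be the part assigned to the untranslated copy, and let $\EE$ average over the order. All parts have the law of $V$ up to translation, so Eq.~\eqref{eq:glue} gives
\begin{equation}
p\ge\EE\big[\ln Z^s(V)-Ca|\partial V|\big].
\label{eq:leaves}
\end{equation}

Exactly $|A|$ translates cover a given block, so $\Prob(x\in V)=1/|A|$ for $x\in A$. At most $|\partial A|$ translates cover a given neighbor of $x$ and miss $x$. A connected set $S\subset A$ therefore meets at most $|A|+(|S|-1)|\partial A|$ translates. It lies in $V$ exactly when the untranslated copy is the first of these. Thus, for $x\in S$,
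\begin{equation}
\Prob(S\not\subset V\mid x\in V)\le(|S|-1)\frac{|\partial A|}{|A|}.
\label{eq:visible}
\end{equation}
In particular, given $x\in V$, the sets $V$ and $A$ differ at a neighbor of $x$ with probability at most $\theta$. It follows that $|A|\,\EE|\partial V|\le27|\partial A|$.

Fix an allowed configuration in $A$. Adding the blocks in a fixed order gives $\ln f^s_V=\sum_{x\in V}I_x(V)$. The increment $I_x(V)$ depends on $V$ only through the neighbors of $x$. If the frames of $x$ and its neighbors are empty, it equals $\ln g^s_x$ plus the sum of $D_s$ over the new films. In general, therefore,
\[
-Ca\le I_x(V)-\ln g^s_x\le D_x+Ca .
\]
Comparing $I_x(V)$ with $I_x(A)$ yields
\begin{align*}
|A|\,\EE\ln f^s_V&=\sum_{x\in A}\EE[I_x(V)\mid x\in V]\\
&\ge\ln f^s_A-\theta\sum_{x\in A}(D_x+Ca).
\end{align*}
Equation~\eqref{eq:visible} with $S=X^+$, combined with Eq.~\eqref{eq:W27}, also gives $\big||A|\,\EE W_V-W_A\big|\le27a|\partial A|$.

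Finner's inequality~\cite{Finner} concerns functions $F_V\ge0$ on a product space, each depending on the variables in $V$. It states that
\[
\int\prod_VF_V^{c_V}\le\prod_V\Big(\int F_V\Big)^{c_V}
\]
whenever $c_V\ge0$ and $\sum_{V\ni x}c_V=1$ for every $x$. Each integral on the right is over the variables in $V$.

Take $F_V=f^s_Ve^{-W_V}$ and $c_V=|A|\Prob(V)$. The left side is at least $e^{-Ca|\partial A|}$ times the integral in the lemma. By Eq.~\eqref{eq:leaves}, the right side is at most $e^{p|A|+Ca|\partial A|}$. $\square$

\section{The cost of an interface}
\label{app:cost}

Let $H_i(q)$, for $i=+,-,0$, be the average of $h_i$ over the cube of side $M$ centered at $q$. Let $\psi=\min(H_+,H_-)$. These functions change by at most $B|q-q'|_1/M$ between two points $q$ and $q'$. We write $H_{i,x}$ and $\psi_x$ for their averages over block $x$, and we set $p_L=\frac18\ln Z_L$.

For a brick, let $H_i^\circ=M^{-3}\int h_i$, where the integral runs over the points whose cube of side $b$ lies inside the brick. This is a function of the brick alone. It differs from $H_i$ at the block center by at most $6Bb/M\le6\varepsilon$. Define
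\[
Y=M^2\big[6H_0^\circ+\kappa\min(H_+^\circ,H_-^\circ)\big].
\]

\begin{lemma}
\label{lem:mirror}
(i) $\sum_\alpha\int g^\alpha e^Y\le e^{p_L+Ca}$.

(ii) For each $s$, the configurations of $\TT$ whose density satisfies $s(\rho_s-\rho)\le4\bar\rho\varepsilon/\sigma$ contribute at least $e^{(p_L-Ca)n^3}$ to $Z$. In particular, $p\ge p_L-Ca$.
\end{lemma}

\emph{Proof.} (i) Give the eight bricks of the test cell the eight mirror images of $\alpha$. Every film then has the same sign on both walls. The eight integrals $\int g^\alpha e^Y$ are equal by reflection symmetry. Restricting to empty frames and using Eq.~\eqref{eq:D}, we obtain
\[
\Big(\int g^\alpha e^Y\Big)^8\le Z_L\big\langle e^{\sum Y}\big\rangle_L\le Z_Le^{4a}.
\]
The last step is Eq.~\eqref{eq:T1}, since the eight values of $H_i^\circ$ sum to at most $8\bar h_i$. There are $2^{6J^2}\le e^{6a}$ choices of $\alpha$.

(ii) Suppose that $\bar h_s\le\varepsilon$ in the test cell. The sum of $D_s$ over its $24J^2$ films, averaged over translations of the configuration, is at most $24a$. At least half of the translations therefore give a sum of at most $48a$. By Eq.~\eqref{eq:T2} and translation invariance, both conditions hold with probability at least $\frac12e^{-4a}$.

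Equation~\eqref{eq:hprop} then gives $s(\rho_s-\rho)\le\bar\rho\varepsilon/\sigma$. Films and frames contribute between $0$ and $3\bar\rho w/M\le3\bar\rho\varepsilon/\sigma$ to the density. These facts give a one-sided bound on the number of atoms in the eight bricks. By Eq.~\eqref{eq:cut}, the integral of $\prod g^s$ over eight bricks obeying this bound is at least $Z_Le^{-Ca}$.

Fill $\TT$ with $n^3/8$ such groups and leave the frames empty. Since $D_s\ge0$ and $\beta|W|\le an^3$, the claim follows. $\square$

Call a partition $\TT=A_0\cup A_+\cup A_-$ \emph{separated} if no block of $A_+$ is a neighbor of a block of $A_-$. Let $m=|A_0|$. Let $\Gamma_s$ consist of the blocks on either side of a face between $A_0$ and $A_s$. Let $\hat H_s$ be the mean of $H_{s,x}$ over $A_s$, or zero if $A_s$ is empty.

\begin{lemma}
\label{lem:main}
There is an absolute constant $C_1$ such that, for each fixed separated partition, the observable
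\[
G=\kappa\sum_{x\in A_0}\psi_x-\sum_{s=\pm}\Big(6\sum_{x\in\Gamma_s}H_{s,x}+C_1m\hat H_s\Big)
\]
satisfies
\begin{equation}
\big\langle e^{M^2G}\big\rangle\le e^{(p_L-p+Ca)m}\le e^{C'am},
\label{eq:main}
\end{equation}
where $C'$ is also absolute.
\end{lemma}

\emph{Proof.} Cut $\TT$ into $A_+$, $A_-$ and the single blocks of $A_0$. There are at most $27m$ boundary blocks. Give a film between $A_0$ and $A_s$ the sign $s$. Give a film inside $A_0$ the sign that minimizes $D_s$, and bound the resulting brick weights by $\sum_\alpha g^\alpha$.

A term of $W$ that belongs to neither $W_{A_+}$ nor $W_{A_-}$ has a set $X^+$ that meets $A_0$. Equations~\eqref{eq:cut} and \eqref{eq:W27} then give
\[
f_\TT e^{-W_\TT}\le e^{Cam+\sum_{\rm cut}D}\prod_sf^s_{A_s}e^{-W_{A_s}}\prod_{x\in A_0}\sum_\alpha g_x^\alpha .
\]
Define
\[
G_0=\sum_{x\in A_0}Y_x-\sum_{\rm cut}D-\sum_s\theta_s\sum_{x\in A_s}D_x ,
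\]
where $\theta_s\le Cm/|A_s|$ is the constant of Lemma~\ref{lem:shape} for $A_s$. Multiply the preceding inequality by $e^{G_0}$, integrate, and divide by $Z=e^{pn^3}$. Lemmas~\ref{lem:shape} and \ref{lem:mirror}(i) yield
\[
\langle e^{G_0}\rangle\le e^{(p_L-p+Ca)m}.
\]
The bulk terms $p|A_\pm|$ have canceled exactly.

The Gibbs measure is translation invariant. By Jensen's inequality, the bound persists when $G_0$ is averaged over shifts of the configuration in $[-M/2,M/2]^3$. The average of $Y_x$ is at least $M^2(6H_{0,x}+\kappa\psi_x)-Ca$.

For a film centered at $q$, the average of $D_s$ is at most $b^2H_s(q)$. That of $\min_sD_s$ is at most $b^2H_0(q)$. Summing over the films of the face between $x$ and $x'$ gives
\[
\sum_qb^2H_i(q)\le\int_{\rm face}H_i+a\le M^2(H_{i,x}+H_{i,x'})+a .
\]
The first inequality uses the Lipschitz bound. For the second, consider the direction normal to the face. The face integral samples $h_i$ with weight one within a distance $M/2$. The two block averages sample it with triangular weights, whose sum is one on that interval.

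Each block has six faces. The faces inside $A_0$ therefore cost at most $6M^2\sum_{A_0}H_{0,x}+Cam$, and the first term of the $Y_x$ cancels this sum. The other cut faces give the sums over $\Gamma_s$. The last term of $G_0$ costs at most $CmM^2(\hat H_++\hat H_-)+Cam$.

This proves the first inequality in Eq.~\eqref{eq:main}. The second follows from Lemma~\ref{lem:mirror}(ii). $\square$

We say that an event holds \emph{typically} if its probability tends to one as $n\to\infty$. Taking $A_0=\TT$ in Eq.~\eqref{eq:main}, so that $G\ge0$, gives
\begin{equation}
p\le p_L+Ca,\qquad \sum_{x\in\TT}\psi_x\le C\Lambda\varepsilon n^3\ \text{ typically}.
\label{eq:global}
\end{equation}

\section{Proof of the density jump}
\label{app:jump}

Let $t=\beta(\mu-\mu_0)$, and let $\Pi(t)=\beta P$ be the pressure of the infinite system with energy $U+W$. By Eqs.~\eqref{eq:zeta} and \eqref{eq:norm}, boundary conditions change the logarithm of the partition function of a cube by at most a constant times its surface area. Hence $\Pi$ exists and is convex.

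For the same reason, the number of atoms $N_Q$ in a cube $Q\subset\TT$ satisfies
\[
\frac{\ln\langle e^{tN_Q}\rangle}{\mathrm{vol}(Q)}\longrightarrow\Pi(t)-\Pi(0)
\]
as $Q$ grows, uniformly in $n$. If $\Pi'(0)$ exists, the exponential Chebyshev inequality shows that the density in a large cube concentrates at $\Pi'(0)$. The same holds for the density of $\TT$.

\begin{lemma}
\label{lem:gap}
There is an absolute $c_0>0$ such that, if $\varepsilon\le c_0\sigma\Lambda^{-27}$ and $\Pi'(0)$ exists, then $\Pi'(0)$ lies outside the open interval
\[
\mathcal I=(\rho_-+\bar\rho/\Lambda,\ \rho_+-\bar\rho/\Lambda).
\]
\end{lemma}

\emph{Proof.} Suppose that $\Pi'(0)\in\mathcal I$. By Eq.~\eqref{eq:hprop}, typically
\begin{equation}
\sum_{x\in\TT}H_{s,x}\ge\frac{\sigma n^3}{\Lambda}\quad\text{for both signs}.
\label{eq:both}
\end{equation}

\emph{Step 1: good and bad blocks.} Call a block \emph{bad} if $\psi\ge\sigma/4$ somewhere in its closure, and \emph{good} otherwise. Since $H_++H_-\ge\sigma$, continuity shows that one sign $s$ attains the minimum throughout a good block. For that sign $H_{s,x}=\psi_x$. Neighboring good blocks have the same sign.

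In a bad block, $\psi\ge\sigma/8$ on a cube of side $\sigma M/24B$. Thus
\begin{equation}
\psi_x\ge c\sigma\Lambda^{-3},\qquad H_{\pm,x}\le B\le C\Lambda^4\psi_x .
\label{eq:bad}
\end{equation}

A \emph{cluster} is a connected component of bad blocks. Its \emph{size} is the side, in blocks, of the smallest cube containing it. A cluster of size much less than $n$ is \emph{filled} by adding the blocks that it disconnects from the outside of that cube. Let $S_R$ be the union of the clusters of size at least $R$.

Put $\delta=c_0\Lambda^{-27}$, and choose $\tau=\ln(C/\delta)$ so that $\sum_{j\ge1}j^3e^{-\tau j}\le\delta$. We claim that, for each fixed $R$,
\begin{equation}
|S_R|\le e^{-\tau R}n^3\quad\text{typically}.
\label{eq:claim}
\end{equation}
We argue by induction. If the claim holds for all smaller $R$, the filled clusters of size less than $R$ typically cover at most $\delta n^3$ blocks. For $R=1$ there are no such clusters.

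In Steps 2--4 we fix a configuration with this property that satisfies Eqs.~\eqref{eq:global} and \eqref{eq:both}, and for which $S_R$ is nonempty.

\emph{Step 2: choosing the cut.} We use a region-growing argument, familiar from graph partitioning~\cite{LR}. Start from $A^{(0)}=S_R$. To form $A^{(j+1)}$, add all neighbors of $A^{(j)}$, and then every cluster that meets or touches the enlarged set. Every component of $A^{(j)}$ contains a cluster of $S_R$, and all blocks bordering $A^{(j)}$ are good.

Let $E_j=\sum_{x\in A^{(j)}}\psi_x$ and $\eta=c_1\Lambda^{-5}$, where $c_1$ is a small absolute constant. Let $k$ be the first even integer with $E_{k+2}\le(1+\eta)E_k$. It exists because $\TT$ is finite. Set $A_0=A^{(k+1)}$.

For $j\le k+1$, the choice of $k$ gives
\[
E_j\le(1+\eta)^{(j+1-k)/2}E_k .
\]
Every block of $A_0$ is within $k+1-j$ steps of a bad block of $A^{(j)}$, for some such $j$. By Eq.~\eqref{eq:bad},
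\begin{equation}
m\le\frac{C\Lambda^3}{\sigma}\sum_{j=0}^{k+1}(k+2-j)^3E_j\le\frac{C\Lambda^{23}E_k}{\sigma}.
\label{eq:volume}
\end{equation}

\emph{Step 3: assigning signs.} The clusters outside $A_0$ have size less than $R$ and do not touch $A_0$. Their fillings cannot contain a component of $A_0$, so they neither meet nor touch it.

We use Lemma 2 of Ref.~\onlinecite{Timar}. In a graph whose cycle space is generated by triangles, it states that the outer boundary of a connected set, as seen from infinity, is connected. Our neighbor graph has this property. The good blocks bordering a filled cluster therefore share one sign.

Give that sign to all blocks of each maximal filled cluster outside $A_0$. Distinct maximal filled clusters do not touch. Let the other blocks outside $A_0$ keep their own signs. This defines a separated partition.

\emph{Step 4: bounding $G$.} A block of $\Gamma_s$ is either bad, or good with sign $s$. It lies in $A^{(k+2)}\setminus A^{(k)}$. By Eq.~\eqref{eq:bad}, for $c_1$ small enough,
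\[
6\sum_s\sum_{x\in\Gamma_s}H_{s,x}\le C\Lambda^4\eta E_k\le\tfrac12\kappa E_k .
\]

On $A_s$ we have $H_{s,x}=\psi_x$, except in filled clusters. Equations~\eqref{eq:global} and \eqref{eq:volume} then give
\[
\sum_{x\in A_s}H_{s,x}\le C\Lambda(\varepsilon+\sigma\delta)n^3,\qquad Bm\le C\Lambda^{25}\varepsilon n^3 .
\]
For small $c_0$, the sets $A_{-s}$ and $A_0$ thus contribute at most $\sigma n^3/2\Lambda$ to $\sum_xH_{-s,x}$. Equation~\eqref{eq:both} forces $|A_s|\ge n^3/2\Lambda^2$. Consequently
\[
\hat H_s\le C\Lambda^3(\varepsilon+\sigma\delta)\le Cc_0\sigma\Lambda^{-24}.
\]
By Eq.~\eqref{eq:volume}, $\kappa E_k/2\ge c\sigma\Lambda^{-24}m$. For small $c_0$ we conclude that
\begin{equation}
G\ge c\sigma\Lambda^{-24}m .
\label{eq:Glarge}
\end{equation}

\emph{Step 5: counting.} Fix any separated partition. By Lemma~\ref{lem:main}, Eq.~\eqref{eq:Glarge} holds for it with probability at most $\exp(-c\sigma\Lambda^{-24}M^2m)$. Since $\sigma M^2\ge\sigma/\varepsilon\ge\Lambda^{27}/c_0$, this is at most $e^{-(\tau+39)m}$ for small $c_0$.

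In the partitions constructed above, each component of $A_0$ has at least $R$ blocks. One root per component can be chosen in at most $(en^3R/m)^{m/R}$ ways. Exploring outward from the roots determines $A_0$ after at most $27m$ binary choices. The complement has at most $26m$ components, each with a single sign.

For $m\ge e^{-\tau R}n^3$ there are therefore at most $e^{(\tau+38)m}$ such partitions. The sum of the probabilities over these partitions and values of $m$ tends to zero. Since $|S_R|\le m$, Eq.~\eqref{eq:claim} follows.

\emph{Step 6: contradiction.} Let $H_{s,Q}$ be the mean of $H_{s,x}$ over a cube $Q$ of $\ell^3$ blocks. The density in $Q$ concentrates at $\Pi'(0)\in\mathcal I$, and it differs from the correspondingly smoothed $\rho(q)$ by $O(1/\ell)$. By Eq.~\eqref{eq:hprop}, we can fix $\ell$ so large that
\[
\big\langle\min_sH_{s,Q}\big\rangle\ge\sigma/2\Lambda
\]
for all large $n$.

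Now apply Step 3 with $A_0=S_R$. If $Q$ misses $S_R$, it lies entirely in $A_+$ or in $A_-$. Averaging over the position of $Q$, and using Eqs.~\eqref{eq:global} and \eqref{eq:claim}, we find
\[
\limsup_{n\to\infty}\big\langle\min_sH_{s,Q}\big\rangle\le C\Lambda\varepsilon+B\delta+B\ell^3e^{-\tau R}.
\]
For small $c_0$ and large $R$, the two bounds are incompatible. $\square$

\emph{Proof of Theorem~\ref{th:suff}.} Lemma~\ref{lem:mirror}(ii) and Eq.~\eqref{eq:global} give
\[
|\Pi(0)-L^{-3}\ln Z_L|\le C\varepsilon/M .
\]
For $t$ of sign $s$ they also give
\[
\Pi(t)-\Pi(0)\ge t\rho_s-4|t|\bar\rho\varepsilon/\sigma-C_2\varepsilon/M ,
\]
with $C_2$ absolute. Set $t_0=2C_2\Lambda\varepsilon/(\bar\rho M)$. By convexity, the left derivative of $\Pi$ at $t_0$ is at least $\rho_+-\bar\rho/\Lambda$. The right derivative at $-t_0$ is at most $\rho_-+\bar\rho/\Lambda$.

For $|t|\le t_0$, absorb the change of chemical potential into $W$. It adds single-block terms of norm at most $t_0\bar\rho M^3=2C_2\Lambda a$. The test remains valid when $\varepsilon$ is increased to $(1+2C_2\Lambda)\varepsilon$. For small $c_*$, Lemma~\ref{lem:gap} therefore applies at every such $t$.

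The density $\Pi'(t)$ is nondecreasing and exists outside a countable set. It passes from one side of $\mathcal I$ to the other without taking a value in $\mathcal I$. It must therefore jump across $\mathcal I$ at a single point of $[-t_0,t_0]$. Equation~\eqref{eq:location} follows from $0\le\Pi'\le\bar\rho$. $\square$

\section{Regular coexistence passes the test}
\label{app:converse}

\subsection{Construction of the wall functions}

Each $\nu_s$ is the only ergodic equilibrium state with its density, so it is invariant under rotations and reflections. Fix $s$, put $b=\lambda w$ with $\lambda$ large, and let $w\to\infty$. We write $F\asymp F'$ if $|\ln(F/F')|\le Cbw$ with probability tending to one. In this Appendix $C$ may depend on $\zeta$ and $r$, but not on $\lambda$ or $w$.

Let $\chi$ denote the atoms in a plate of dimensions $(b-2w)\times(b-2w)\times r$ at the center of the film. Let $\bar\chi$ be its mirror image in the midplane. Its probability density $\pi(\chi)$ in $\nu_s$ satisfies $\pi(\bar\chi)=\pi(\chi)$.

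Exclude atoms from the rest of the central layer of thickness $r$. Given $\chi$, the two halves of the film are then independent. Let $k(\xi,\chi)$ be the partition function of one half, defined like $K$. For all walls,
\begin{equation}
K(\xi,\xi')\ge\int d\chi\,e^{-\beta U(\chi)}k(\xi,\chi)\,k(\xi',\bar\chi).
\label{eq:halves}
\end{equation}

In the Gibbs state $\nu_s$, the conditional density of $\chi$ given all atoms outside the film is a ratio of partition functions. Deleting the atoms beside the film and emptying the rim of the central layer affect a volume $O(bwr)$. By Eq.~\eqref{eq:zeta}, this density equals the integrand of Eq.~\eqref{eq:halves} divided by $K(\xi,\xi')$, up to a factor $e^{\pm Cbw}$.

By (b), the same density is within a factor of two of $\pi(\chi)$ with probability tending to one. Also by (b), the law of $(\xi,\chi,\xi')$ approaches a product. Hence, for independent $\xi$, $\chi$ and $\xi'$,
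\begin{equation}
e^{-\beta U(\chi)}k(\xi,\chi)\,k(\xi',\bar\chi)\asymp\pi(\chi)K(\xi,\xi').
\label{eq:DLR}
\end{equation}

By Fubini's theorem, we can fix $\xi'=\xi_0$ so that Eq.~\eqref{eq:DLR} still holds. This gives $k(\xi,\chi)\asymp v(\xi)\Phi(\chi)$, where
\[
v(\xi)=K(\xi,\xi_0),\qquad \Phi(\chi)=\frac{\pi(\chi)e^{\beta U(\chi)}}{k(\xi_0,\bar\chi)} .
\]
The pair $(\xi',\bar\chi)$ has the same law as $(\xi,\chi)$. Substituting both factorizations into Eq.~\eqref{eq:DLR} yields
\begin{equation}
\frac{K(\xi,\xi')}{v(\xi)v(\xi')}\asymp\frac{e^{-\beta U(\chi)}\Phi(\chi)\Phi(\bar\chi)}{\pi(\chi)}\asymp K_0 .
\label{eq:K0}
\end{equation}
The first two expressions are independent of each other. The constant $K_0$ is obtained by fixing a typical $\chi$.

Let $\Omega$ be the set of walls $\xi$ for which $k(\xi,\chi)\ge e^{-Cbw}v(\xi)\Phi(\chi)$ with $\pi$-probability at least $3/4$. The probability of $\Omega$ tends to one.

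Take any $\xi,\xi'\in\Omega$. Their two inequalities and the second relation in Eq.~\eqref{eq:K0} hold together with $\pi$-probability at least $1/4$. Equation~\eqref{eq:halves} then gives
\[
K(\xi,\xi')\ge e^{-C'bw}K_0\,v(\xi)v(\xi').
\]
We define $u_s=(e^{-C'bw}K_0)^{1/2}v$ on $\Omega$.

Replacing one wall by any other changes $\ln K$ by at most $B_0b^2$, where $B_0=2\zeta r$. Outside $\Omega$ we set $u_s=e^{-B_0b^2}u_s(\xi_1)$, for a fixed $\xi_1\in\Omega$. Equation~\eqref{eq:D} now holds for all walls, and $D_s\le Cbw$ with probability tending to one.

Both $\ln K$ and $\ln u_s$ vary by at most $2B_0b^2$. Hence $D_s\le6B_0b^2+Cbw\le7B_0b^2$ for all walls when $\lambda$ is large. Finally, replace $u_s$ by its geometric mean over the symmetries of the square. This preserves all these properties.

Take $\sigma=B_0$ and $B=8B_0$. By the ergodic theorem, the mean of the indicator in Eq.~\eqref{eq:h} under $\nu_s$ tends to zero. The mean of $h_s$ in $\nu_s$ is therefore at most $C/\lambda+o(1)$. Choosing first $\lambda$ and then $w$, we make it at most $\varepsilon'=\varepsilon/33$ for both signs. The same choice can ensure Eq.~\eqref{eq:T3} for all large $J$.

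\subsection{The periodic cell}

We use the large-deviation principle for periodic empirical fields~\cite{GZ} and the Gibbs variational principle~\cite{Dereudre} in the following form. Fix finitely many bounded local observables and a tolerance. Outside an event of probability at most $e^{-cL^3}$, their cell averages lie within that tolerance of their means in some equilibrium state. Here $c>0$ depends on the observables and the tolerance.

Let $\Delta=\rho^*_+-\rho^*_-$. Use the tolerance $\varepsilon'$ for the $h_i$ and $\varepsilon'\Delta/B$ for the density. By (a), the equilibrium state is a mixture of $\nu_+$ and $\nu_-$. Outside the exceptional event, therefore,
\begin{equation}
\bar h_0\le2\varepsilon',\qquad \bar h_s\le3\varepsilon'+B|\rho-\rho^*_s|/\Delta ,
\label{eq:LD}
\end{equation}
and $\rho$ is within $\varepsilon'\Delta/B$ of $[\rho^*_-,\rho^*_+]$. Equation~\eqref{eq:T2} follows for large $L$ from Eq.~\eqref{eq:LD} and the first part of (c).

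Now let $y=\max\{0,\min(\rho-\rho^*_-,\rho^*_+-\rho)\}$. Then $\min(\bar h_+,\bar h_-)\le4\varepsilon'+By/\Delta$. Choose $\kappa=\min(1,\gamma\Delta/2B)$, which does not depend on $\varepsilon$. The exponent in Eq.~\eqref{eq:T1} is then at most $L^2(32\varepsilon'+\gamma y)$.

Dividing the range of $y$ into finitely many short intervals, the second part of (c) gives $\langle e^{\gamma yL^2}\rangle_L\le e^{o(L^2)}$. The exceptional event contributes at most $e^{14BL^2-cL^3}$. Thus Eq.~\eqref{eq:T1} holds for all large $J$, which proves Theorem~\ref{th:nec}. $\square$

\end{document}
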